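# Fans versus cliques: a proof of the Surahmat–Baskoro–Broersma conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be the graph formed by $n$ triangles sharing one vertex. We prove that $r(F_n,K_m)=2n(m-1)+1$ for all $n\ge m\ge2$, as conjectured by Surahmat, Baskoro and Broersma in 2005. For general $m$, this formula was previously known only for $n\ge(m^2-m-2)/2$. We also show that $r(F_n,K_m)=\Theta(mn+m^2/\log m)$ uniformly in both parameters.

## 1. Introduction

The Ramsey number $r(F_n,K_m)$ is the least integer such that every graph of that order contains the fan $F_n=K_1+nK_2$ or an independent set of size $m$. The disjoint union of $m-1$ copies of $K_{2n}$ shows that
$$r(F_n,K_m)\ge 2n(m-1)+1. \tag{1}$$
Surahmat, Baskoro and Broersma [10] conjectured that equality holds whenever $n\ge m$.

**Previous results.** The conjecture is known for $m=3$ (Li and Rousseau [7]), $m=4$ [10], $m=5$ (Zhang and Chen [11]) and $m=6$ (Kadota, Onozuka and Suzuki [4]).

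For general $m$, Li and Rousseau [7] proved equality in (1) for sufficiently large $n$. Chung and Lin [1] showed that $n\ge27m^2$ suffices and asked for an improvement. To our knowledge, the best previous range is
$$n\ge (m^2-m-2)/2,$$
due to Zhang and Chen [12]. At the other extreme, Li and Rousseau [7] proved $r(F_n,K_m)\le(1+o(1))m^2/\log m$ for fixed $n$.

**New results.** We prove the conjecture in full.

**Theorem 1.** For all integers $n\ge m\ge2$,
$$r(F_n,K_m)=2n(m-1)+1.$$

We also give an upper bound that holds for every $n$.

**Theorem 2.** For every $\varepsilon>0$ there is $m_0$ such that, for all $m\ge m_0$ and all $n\ge1$,
$$r(F_n,K_m)\le 2n(m-1)+(1+\varepsilon)\frac{m^2}{\log m}.$$
Consequently $r(F_n,K_m)=\Theta(mn+m^2/\log m)$, with absolute implied constants, for all $n\ge1$ and $m\ge2$.

In particular, (1) is asymptotically sharp whenever $m\to\infty$ and $n\log m/m\to\infty$.

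**Method.** A graph is $F_n$-free exactly when every neighbourhood has matching number less than $n$. In their work on $r(F_n,F_n)$ and $r(K_{1,m},F_n)$, DeBiasio and Wimbish [3] apply the Gallai–Edmonds theorem inside two neighbourhoods and compare the resulting structures by counting edges.

We apply this idea to all neighbourhoods at once. The decomposition gives each neighbourhood a cost of at most $2n-1$, and we prove a Turán-type lower bound on the total cost. The induction averages over deletions of closed neighbourhoods, as in Shearer's argument for triangle-free graphs [9].

**Notation.** We write $|H|$, $c(H)$, $\alpha(H)$ and $\nu(H)$ for the order, number of components, independence number and matching number of $H$. A component is *nontrivial* if it has an edge. Open and closed neighbourhoods are denoted by $N(v)$ and $N[v]$. Logarithms are natural.

## 2. The cost of a neighbourhood

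The only external result needed for Theorem 1 is the following consequence of the Gallai–Edmonds theorem (the Tutte–Berge formula; see [8]). Every graph $H$ has a vertex set $A$ such that
$$\nu(H)=|A|+\sum_C\lfloor |C|/2\rfloor, \tag{2}$$
where $C$ ranges over the components of $H-A$.

Put $b(H)=0$ if $H$ has no edges, and $b(H)=|H|-c(H)+1$ otherwise. Define the *cost* of $H$ by
$$\rho(H)=\min_{A\subseteq V(H)}\bigl(2|A|+b(H-A)\bigr).$$

Fix a set $A$ attaining this minimum, and put $y=|A|$. With respect to this choice, we give $H$ a type and define a set $L$.

- **Type 0:** $H-A$ has no nontrivial component. Let $L=V(H)\setminus A$.
- **Type 1:** $H-A$ has exactly one nontrivial component, with vertex set $D$. Let $L=V(H)\setminus(A\cup D)$.
- **Type 2:** $H-A$ has at least two nontrivial components. Let $L$ consist of one vertex from each component of $H-A$, including the trivial ones.

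In every case $L$ is independent. Put $Q=V(H)\setminus L$, so that $A\subseteq Q$.

**Lemma 3.** The following statements hold.

(a) $\rho(H)\le2\nu(H)+1$.

(b) $\rho(H)-|Q|$ equals $y$ in types 0 and 1, and equals $y+1$ in type 2.

(c) $y\le\alpha(H)$, and $Q$ contains no isolated vertex of $H$.

(d) $\rho(H-S)\le\rho(H)-|S\cap Q|$ for every vertex set $S$.

(e) If $v\in L$ is not isolated in $H-A$, then $\rho(H-v)\le\rho(H)-1$.

*Proof.* (a) Use the set in (2) and the inequality $|C|-1\le2\lfloor|C|/2\rfloor$.

(b) By construction, $b(H-A)$ equals $|Q\setminus A|$ in types 0 and 1, and $|Q\setminus A|+1$ in type 2.

(c) Comparing $A$ with the empty set gives
$$2y+b(H-A)\le b(H)\le|H|\le y+b(H-A)+c(H-A).$$
Thus $y\le c(H-A)\le\alpha(H)$. An isolated vertex of $H$ cannot lie in $A$, since removing it from $A$ would decrease $2|A|+b(H-A)$ by $2$. Every vertex of $Q\setminus A$ lies in a nontrivial component of $H-A$.

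(d) In types 0 and 1, every edge of $H-A-S$ lies inside $Q\setminus(A\cup S)$, so $b(H-A-S)\le|Q\setminus(A\cup S)|$. In type 2, summing over the components $C$ of $H-A$ gives
$$b(H-A-S)\le1+\sum_C\max\{|C\setminus S|-1,0\}\le1+|Q\setminus(A\cup S)|.$$
In all types, therefore, $b(H-A-S)\le b(H-A)-|S\cap(Q\setminus A)|$. Now use $A\setminus S$ in the definition of $\rho(H-S)$.

(e) Deleting $v$ from $H-A$ lowers the order by one and does not lower the number of components. Hence $b(H-A-v)\le b(H-A)-1$. ∎

## 3. Proof of Theorem 1

For a graph $G$, define
$$\Psi(G)=\sum_{w\in V(G)}\rho\bigl(G[N(w)]\bigr).$$

**Proposition 4.** Let $n,t$ be integers with $0\le t\le n-1$, and put $q=n+t+1$. Every $F_n$-free graph $G$ with $\alpha(G)\le t$ satisfies
$$\Psi(G)\ge2q|G|-q(q+1)t. \tag{3}$$

*Deduction of Theorem 1.* Let $G$ be $F_n$-free with $\alpha(G)\le m-1$. Form $G'$ by adding $n-m$ disjoint copies of $K_{2n}$. Then $G'$ is $F_n$-free and $\alpha(G')\le n-1$. Lemma 3(a) and Proposition 4, with $t=n-1$ and $q=2n$, give
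$$(2n-1)|G'|\ge\Psi(G')\ge4n|G'|-2n(2n+1)(n-1).$$
Thus $|G'|\le2n(n-1)$, and so $|G|\le2n(m-1)$. Together with (1), this proves the theorem. ∎

We now prove Proposition 4. Fix $n$ and induct on $t$. If $t=0$, then $G$ has no vertices and (3) holds. Let $t\ge1$, and suppose that $G$ is a counterexample of minimum order $M$. Then $M\ge1$. Put
$$p=q-1=n+t.$$

For each vertex $w$, apply Section 2 to $H_w=G[N(w)]$, obtaining sets $A_w,Q_w,L_w$. Let
$$P_w=\{v\in N(w):w\in Q_v\}.$$
We use the following integers:
$$
\begin{aligned}
\rho_w&=\rho(H_w), & y_w&=|A_w|, & \ell_w&=|L_w|,\\
i_w&=|P_w|, & B_w&=|Q_w|+1, & \lambda_w&=\rho_w-|Q_w|,\\
x_w&=p-\rho_w, & s_w&=2p-\rho_w, & \delta_w&=s_w-i_w.
\end{aligned}
$$
Since $\alpha(G)\le t$ and $\nu(H_w)\le n-1$, Lemma 3 gives
$$y_w\le t,\qquad \ell_w\le t,\qquad s_w\ge2t+1. \tag{4}$$
Also $\sum_w i_w=\sum_w|Q_w|$, by double counting.

Steps 1–3 produce numbers $\sigma_w$ whose sum is negative. Step 4 shows that each of them is nonnegative.

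### Step 1. Deleting one vertex

**Claim.** Every vertex $w$ has $\delta_w\ge-1$. If $\delta_w=-1$, then $|N(v)\cap N(w)|\le t$ for every $v\in N(w)\setminus P_w$.

*Proof.* The graph $G-w$ satisfies (3) and $G$ does not. By integrality,
$$\Psi(G)-\Psi(G-w)\le2q-1=2p+1.$$
By Lemma 3(d), the left side is at least $\rho_w+i_w=2p-\delta_w$. Hence $\delta_w\ge-1$.

If equality holds, deleting $w$ cannot lower the cost of $H_v$ for any $v\in N(w)\setminus P_w$. For such $v$ we have $w\in L_v$, so $w$ is isolated in $H_v-A_v$ by Lemma 3(e). Thus $N(v)\cap N(w)\subseteq A_v$, and $|A_v|\le t$. ∎

### Step 2. Deleting a closed neighbourhood

For $S\subseteq V(G)$, let $a(S)$ be the number of ordered pairs $(v,w)\in S\times S$ with $w\in Q_v$. Lemma 3(d) gives
$$\Psi(G-S)\le\sum_{v\notin S}\bigl(\rho_v-|Q_v\cap S|\bigr)
=\Psi(G)-\sum_{w\in S}(\rho_w+i_w)+a(S).$$
Take $S=N[u]$. Then $\alpha(G-S)\le t-1$, so the induction hypothesis gives
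$$\Psi(G-S)\ge2p(M-|S|)-p(p+1)(t-1).$$
Since $\sum_w s_w=2pM-\Psi(G)$, these two inequalities imply
$$\sum_w s_w-p(p+1)(t-1)\le\sum_{w\in N[u]}\delta_w+a(N[u]).$$

We average this over $u\in V(G)$. A pair $(v,w)$ lies in $N[u]\times N[u]$ for exactly $|N[v]\cap N[w]|$ choices of $u$. Writing
$$T_w=\sum_{v\in P_w}|N[v]\cap N[w]|,$$
we obtain
$$\sum_w s_w-p(p+1)(t-1)\le\frac1M\sum_w\bigl(|N[w]|\,\delta_w+T_w\bigr). \tag{5}$$

### Step 3. Reduction to a local inequality

We first bound the left side of (5). Let $\bar s$ be the average of the $s_w$. The failure of (3) says that
$$M(\bar s+2)>(p+1)(p+2)t.$$
The function $s/(s+2)$ is concave for $s>0$, so
$$\sum_w s_w>(p+1)(p+2)t\,\frac{\bar s}{\bar s+2}
\ge\frac1M\sum_w(p+1)(p+2)t\,\frac{s_w}{s_w+2}.$$
For $s=p+x$ we have
$$(p+1)(p+2)t\,\frac{s}{s+2}-p(p+1)t
=\frac{2t(p+1)x}{s+2}
=2tx-\frac{2tx(x+1)}{s+2}.$$
Hence the left side of (5) is strictly greater than
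$$p(p+1)+\frac1M\sum_w\left(2tx_w-\frac{2tx_w(x_w+1)}{s_w+2}\right). \tag{6}$$

Next we rewrite the right side of (5). Put
$$R_w=B_wi_w-T_w=\sum_{v\in P_w}\bigl(B_w-|N[v]\cap N[w]|\bigr).$$
Omitting subscripts, we have $|N[w]|=B+\ell$, $B=p+1-x-\lambda$ and $\delta+i=s=p+x$. Therefore
$$
\begin{aligned}
|N[w]|\,\delta+T&=Bs+\ell\delta-R\\
&=p(p+1)-x(x-1)-\lambda s+t\delta-(t-\ell)\delta-R.
\end{aligned}
$$
Moreover,
$$\sum_w\delta_w=\sum_w(s_w-|Q_w|)=\sum_w(2x_w+\lambda_w).$$
Substituting this into the sum of the terms $t\delta$, we find that the right side of (5) equals
$$p(p+1)+\frac1M\sum_w\Bigl(2tx_w-x_w(x_w-1)-\lambda_w(s_w-t)-(t-\ell_w)\delta_w-R_w\Bigr). \tag{7}$$

Define
$$h_w=x_w(x_w-1)-\frac{2tx_w(x_w+1)}{s_w+2}$$
and
$$\sigma_w=(t-\ell_w)\delta_w+\lambda_w(s_w-t)+R_w+h_w.$$
Since (7) is strictly greater than (6), we conclude that
$$\sum_w\sigma_w<0. \tag{8}$$

### Step 4. Every $\sigma_w$ is nonnegative

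Fix $w$ and omit the subscript. We begin with estimates common to all three types. By (4),
$$s-t=n+x,\qquad s-t-\ell\ge t+1-\ell>0. \tag{9}$$
Since $x$ is an integer, $x(x+1)\ge0$. Using $s+2>2t$, and then $s+2=2x+\rho+2\ge2(x+1)$, we obtain respectively
$$h\ge-2x\quad\text{always},\qquad h\ge x(x-1-t)\quad\text{if }x\ge0. \tag{10}$$

The summands in the definition of $R$ satisfy the following bounds.

- A vertex $v\in P\cap A$ contributes at least $B-|N[w]|=-\ell$.
- A vertex $v\in P$ in a component $C$ of $H-A$ contributes at least $|Q\setminus A|-|C|$. Indeed, $N[v]\cap N[w]\subseteq\{w\}\cup A\cup C$, while $B=1+y+|Q\setminus A|$.

**Type 0.** Here $Q=A$, $\lambda=y$ and $x=n+t-2y\ge1$. Since $i\le y+\ell\le2t<s$, we have $\delta>0$. Also $R\ge-y\ell-\ell\ge-(y+1)t$. Using (9), (10) and $y\le t\le n-1$, we get
$$
\begin{aligned}
\sigma&\ge y(n+x)-(y+1)t+x(n-1-2y)\\
&=y(n-t)+x(n-1-y)-t\\
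&\ge y+(n-1-y)-t\ \ge\ 0.
\end{aligned}
$$

**Type 1.** Here $Q=A\cup D$, $|D|\ge2$ and $\lambda=y$. Adding any vertex of $D$ to $L$ gives an independent set, so $\ell\le t-1$. Put $j=|P\cap L|$. Then
$$R\ge-y\ell+j(|D|-1)\ge-y\ell+j$$
and
$$\delta+h\ge\delta-2x=\rho-i\ge|Q|-i\ge-j.$$
It follows that
$$
\begin{aligned}
\sigma&\ge(t-1-\ell)\delta+y(s-t)+R-j\\
&\ge(t-1-\ell)\delta+y(s-t-\ell).
\end{aligned} \tag{11}
$$
By (9), the last expression is nonnegative if $\delta\ge0$, and also if $\delta=-1$ and $y\ge1$. By the Claim, only the case $\delta=-1$, $y=0$ remains.

In this case, each $v\in L$ has no common neighbour with $w$. Thus $w$ is isolated in $H_v$, and $v\notin P$ by Lemma 3(c). Hence $j=0$ and $P\subseteq D$. Since
$$|D|+|P|=\rho+i=2p+1$$
is odd, there is a vertex $u\in D\setminus P$.

By the Claim, $u$ has at most $t$ neighbours in $P$. So at least $i-t=s+1-t\ge t+2$ vertices of $P$ are not adjacent to $u$. Each such vertex $v$ has $N[v]\cap N[w]\subseteq\{w\}\cup(D\setminus\{u\})$, and therefore contributes at least $1$ to $R$. All other contributions are nonnegative. Thus $R\ge t+2$, and the first line of (11) gives $\sigma>0$.

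**Type 2.** Here $\lambda=y+1$. Every component $C$ of $H-A$ satisfies $|C|\le|Q\setminus A|$, because $Q\setminus A$ contains all but one vertex of $C$ and at least one vertex of another component. Hence $R\ge-y\ell$, and (9) gives
$$\sigma\ge(t-\ell)\delta+n+x+h.$$

Suppose that $\delta\ge0$. If $x\le n$, the first bound in (10) gives $\sigma\ge n-x\ge0$. If $x>n$, the second bound gives $h\ge0$, and again $\sigma\ge0$.

Suppose that $\delta=-1$. Then
$$\ell\ge i-|Q|\ge s+1-\rho=2x+1.$$
Together with $\ell\ge0$, this implies $\ell\ge x$. Therefore
$$\sigma\ge-(t-\ell)+n-x=(n-t)+(\ell-x)>0.$$

Thus $\sigma_w\ge0$ for every $w$, contradicting (8). This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Here a coarser decomposition suffices: each neighbourhood consists of a small set and an independent set. We combine this with the hard-core model. The conditioning argument follows the triangle-free case treated by Davies, Jenssen, Perkins and Roberts [2]. Choosing activities to obtain prescribed marginals is a known device; see, for example, Kahn [5].

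**Lemma 5.** Suppose that every neighbourhood in $G$ has a partition $N(v)=Q_v\cup L_v$ in which $|Q_v|\le k$, $|L_v|\le d$ and $L_v$ is independent. If $\mu,z>0$ satisfy
$$\mu z\exp\bigl(-(1+\mu)d/z\bigr)\ge1, \tag{12}$$
then $\alpha(G)\ge|G|/(k+1+z)$.

*Proof.* Put $\theta=1/(k+1+z)$. For $a\in[0,\mu]^{V(G)}$, define
$$Z(a)=\sum_{J\text{ independent}}\ \prod_{v\in J}a_v,
\qquad f(a)=\frac{\prod_v a_v^{\theta}}{Z(a)}.$$
The function $f$ is continuous and vanishes exactly when some coordinate is zero. It therefore has a maximiser $a$ with all coordinates positive.

Let $I$ be the random independent set with $\Pr(I=J)=Z(a)^{-1}\prod_{v\in J}a_v$. Then
$$a_v\frac{\partial\log f}{\partial a_v}=\theta-\Pr(v\in I).$$
By maximality, $\Pr(v\in I)\le\theta$ for every $v$, with equality if $a_v<\mu$. We show that equality also holds when $a_v=\mu$.

Fix such a vertex $v$. Let $E$ be the event that $I$ avoids $Q_v\cup\{v\}$, and put $Y=|I\cap L_v|$. The upper bound on the marginals gives
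$$\Pr(E)\ge1-(k+1)\theta=z\theta,
\qquad \mathbb E[Y\mid E]\le\frac{d\theta}{z\theta}=\frac dz.$$

Condition on a value $J$ of $I\setminus L_v$ for which $E$ holds. Let $U$ be the set of vertices of $L_v$ with no neighbour in $J$. Since $L_v$ is independent, the vertices $u\in U$ now belong to $I$ independently, with probabilities $a_u/(1+a_u)$. Hence
$$\Pr(Y=0\mid J)=\prod_{u\in U}\frac1{1+a_u}
\ge\exp\Bigl(-\sum_{u\in U}a_u\Bigr)
\ge\exp\bigl(-(1+\mu)\mathbb E[Y\mid J]\bigr).$$
Jensen's inequality gives $\Pr(Y=0\mid E)\ge\exp(-(1+\mu)d/z)$. Consequently, by (12),
$$\Pr(v\in I)=\mu\Pr(I\cap N[v]=\varnothing)
\ge\mu z\theta\exp\bigl(-(1+\mu)d/z\bigr)\ge\theta.$$
All marginals therefore equal $\theta$, and $\alpha(G)\ge\mathbb E|I|=\theta|G|$. ∎

*Proof of Theorem 2.* Let $G$ be $F_n$-free with $\alpha(G)\le m-1$. For each $v$, let $Q_v$ be the vertex set of a maximum matching in $G[N(v)]$. Then $|Q_v|\le2n-2$, and $N(v)\setminus Q_v$ is independent and has fewer than $m$ vertices.

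Apply Lemma 5 with
$$k=2n-2,\qquad d=m,\qquad \mu=\varepsilon/2,\qquad z=(1+\varepsilon)m/\log m.$$
The left side of (12) equals $\mu z\,m^{-(1+\varepsilon/2)/(1+\varepsilon)}$. This does not depend on $n$ and tends to infinity with $m$. For $m\ge m_0(\varepsilon)$ we obtain
$$r(F_n,K_m)\le(m-1)(2n-1+z)+1\le2n(m-1)+(1+\varepsilon)\frac{m^2}{\log m}.$$

For bounded $m$, the upper bound $O(mn)$ follows from $\Delta(G)\le2n+m-3$ and $|G|\le\alpha(G)(\Delta(G)+1)$. The matching lower bound follows from (1), the inclusion $K_3\subseteq F_n$, and Kim's theorem [6] that $r(K_3,K_m)=\Omega(m^2/\log m)$. ∎

**Remark.** Kim's theorem shows that, for some $c>0$ and all large $m$, equality in (1) fails when $n\le cm/\log m$. We do not determine whether equality holds throughout $n\ge Cm/\log m$ for some absolute constant $C$.
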